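# Nonseparable zero subspaces of complex polynomials: solution of two problems of Avilés and Todorcevic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avilés and Todorcevic proved that an $m$-homogeneous polynomial on a complex Banach space of density greater than $\beth_{m-1}$ vanishes on a nonseparable subspace. They asked whether this bound is sharp, and whether $\ell_1(\mathfrak c)$ carries a polynomial with no nonseparable zero subspace. We prove in ZFC that the bound is not sharp for any $m\ge4$: density greater than $\beth_{m-2}$ suffices. The cases $m=2,3$ and the question about $\ell_1(\mathfrak c)$ are independent of ZFC, relative to a weakly compact cardinal. In fact it is consistent that every polynomial, of any degree, on every complex Banach space of density at least $\mathfrak c$ has a nonseparable zero subspace. After adding one Cohen real to any model, the corresponding threshold is exactly $\beth_\omega$.

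## 1. Introduction

Banach spaces are complex. Polynomials are continuous, vanish at $0$, and are scalar-valued unless a range is indicated. A *zero subspace* of a polynomial is a linear subspace on which it vanishes. We write $\beth_0(\theta)=\theta$, $\beth_{n+1}(\theta)=2^{\beth_n(\theta)}$, $\beth_n=\beth_n(\aleph_0)$ and $\beth_\omega=\sup_n\beth_n$.

### Previous results

Plichko and Zagorodnyuk [PZ] proved that every polynomial on an infinite-dimensional space has an infinite-dimensional zero subspace. Quadratic forms have nonseparable zero subspaces when $X^*$ is not weak\*-separable (Banakh, Plichko and Zagorodnyuk [BPZ]) and when $X=\ell_\infty$ (Fernández-Unzueta [F]). To my knowledge, the best general results are those of Avilés and Todorcevic [AT]:

* There is a quadratic form on $\ell_1(\omega_1)$ with no nonseparable zero subspace. Consistently there is one on $\ell_1(\mathfrak c)$ with $\mathfrak c$ large.
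* An $m$-homogeneous polynomial on $X$ has a nonseparable zero subspace if $\operatorname{dens}(X^*,w^*)>\beth_{m-2}$. This holds when $\operatorname{dens}X>\beth_{m-1}$. For $X=\ell_1(\Gamma)$ the two conditions are equivalent.

They left two problems open.

> **Problem 4 of [AT].** Let $m>1$. Is there an $m$-homogeneous polynomial on $\ell_1(\beth_{m-1})$ with no nonseparable zero subspace?
>
> **Problem 5 of [AT].** Is there a polynomial on $\ell_1(\mathfrak c)$ with no nonseparable zero subspace?

### New results

**Theorem A (ZFC).** *If $m\ge4$ and $\operatorname{dens}X>\beth_{m-2}$, then every polynomial of degree at most $m$ on $X$ has a nonseparable zero subspace.*

**Theorem B.** *If a weakly compact cardinal is consistent with ZFC, then so is the following statement: every polynomial on every Banach space of density at least $\mathfrak c$ has a nonseparable zero subspace.*

**Theorem C.** *Let $r$ be a Cohen real over $V$. The following hold in $V[r]$.*

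1. *For every $\kappa<\beth_\omega$, some homogeneous polynomial on $\ell_1(\kappa)$ has no nonseparable zero subspace.*
2. *If $V=L$, there are such polynomials of degree $2^n$ on $\ell_1(\beth_n)$ for every $n\geq 1$, and of degree $3$ on $\ell_1(\beth_2)$.*

Thus Problem 4 has a negative answer for every $m\ge4$. Its cases $m=2,3$, and Problem 5, are independent of ZFC, granted the consistency of a weakly compact cardinal. Theorem C also shows that Theorem A cannot be improved in ZFC for $m=4$. Likewise the threshold $\beth_\omega$ for polynomials of unrestricted degree cannot be lowered in ZFC.

I do not determine the optimal ZFC bound for $m\ge5$. I also do not know whether Theorem B needs a large cardinal. Shelah [S2] has recently removed large cardinals from a related partition theorem for pairs.

We often use the fact that $k$ homogeneous polynomials on a space of dimension greater than $k$ have a common nonzero zero.

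## 2. Proof of Theorem A

The main step concerns cubics. We construct an infinitely supported common zero in which each block cancels the error made by the preceding block. The first lemma provides summable coefficients for this construction.

**Lemma 2.1.** *There are absolutely summable complex sequences $(A_n)_{n\ge1}$, $(B_n)_{n\ge0}$, $(E_n)_{n\ge0}$ with $A_n\neq0$, $B_0(1-B_0)=1$, $E_0=-1$, and, for $n\ge1$,*
$$B_n^2=(B_{n-1}-A_n)A_n,\qquad A_nB_n^2=E_{n-1},\qquad E_n=-(B_{n-1}-A_n)B_n^2 .$$

*Proof.* Put $B_0=e^{i\pi/3}$ and $r_n=|E_n|^{1/3}$. We maintain $0<r_n\le|B_n|$.

Let $A_n$ be a root of largest modulus of $z^3-B_{n-1}z^2+E_{n-1}$. Dividing the three roots by $r_{n-1}$ gives numbers $z_i$ with
$$|z_1z_2z_3|=1,\qquad \sum 1/z_i=0,\qquad \Big|\sum z_i\Big|\ge1 .$$
Let $\rho=21/20$. If all $|z_i|\le\rho$, then all $|z_i|\ge\rho^{-2}$, and
$$1\le\Big|\sum(z_i-1/\bar z_i)\Big|\le3(\rho^2-\rho^{-2})<1 .$$
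Hence $|A_n|>\rho r_{n-1}$.

Let $B_n$ be a square root of $E_{n-1}/A_n$, and put $E_n=-E_{n-1}^2/A_n^3$. The three identities hold. Moreover $r_n\le r_{n-1}/\rho$ and $|B_n|^2=r_{n-1}r_n$, so $r_n\le|B_n|\le r_{n-1}$. The cubic equation gives $|A_n|\le|B_{n-1}|+r_{n-1}$. So all three sequences decay geometrically. ∎

**Proposition 2.2.** *Let $\theta$ be infinite and $\operatorname{dens}X>2^{2^\theta}$. Every family $\mathcal P$ of at most $\theta$ homogeneous polynomials of degree at most $3$ on $X$ has a common nonzero zero.*

*Proof.* Put $\kappa=2^\theta$. For $\alpha<(2^\kappa)^+$ choose unit vectors $x_\alpha$ and functionals $f_\alpha$ with $f_\alpha(x_\alpha)=1$ and $f_\alpha(x_\beta)=0$ for $\beta<\alpha$. For summable $\mu$ write $x(\mu)=\sum\mu_\alpha x_\alpha$.

Colour each index set $u$ of size $1$, $2$ or $3$ by the coefficients, in all the polynomials $P(x(\mu))$ with $P\in\mathcal P$, of the monomials involving exactly the variables in $u$. For a pair $\alpha<\beta$, record also $f_\alpha(x_\beta)$. There are at most $\kappa$ colours.

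The Erdős–Rado end-homogeneity lemma [EHMR] gives a set $H$ of order type $\kappa^+$ on which the colour of $u\cup\{\beta\}$, for $\beta$ above $u$, does not depend on $\beta$. After thinning $H$, all its singletons have the same colour, and so do all its pairs. The colour of a triple $\alpha<\beta<\gamma$ is a vector $g(\alpha,\beta)\in\mathbb C^{\mathcal P}$. Delete a bounded part of $H$ so that each value of $g$ is taken on pairs with arbitrarily large minimum. Then:

$(*)$ *For every countable $M\subset H$ and every value $c$ of $g$, there are $a<d<b$ in $H$ above $M$ such that $g(d,b)=c$ and $g(\alpha,a)=g(\alpha,b)$ for all $\alpha\in M$.*

Indeed, take $\kappa^+$ successive pairs above $M$ with value $c$. Since $\kappa^{\aleph_0}=\kappa$, two of their upper elements $a<b$ induce the same function on $M$. Let $d$ be the partner of $b$.

For $\mu\in\ell_1(H)$ put
$$T_\beta=\sum_{\gamma>\beta}\mu_\gamma,\qquad \nu_\beta=\mu_\beta T_\beta,\qquad G(\mu)=\sum_{\alpha<\beta}\mu_\alpha\nu_\beta\,g(\alpha,\beta).$$
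The last sum converges absolutely in each coordinate. For $P\in\mathcal P$, the value $P(x(\mu))$ is the $P$-coordinate of $G(\mu)$ plus a linear combination of the six polynomials
$$\sum_\alpha\mu_\alpha^k\quad(1\le k\le3),\qquad \sum_{\alpha<\beta}\mu_\alpha^k\mu_\beta^l\quad(k,l\ge1,\ k+l\le3).\tag{2.1}$$

Let $M\subset H$ be countable. By $(*)$, choose points
$$a_0<b_0<a_1<d_1<b_1<a_2<d_2<b_2<\cdots$$
above $M$ with these two properties:

* $g(\alpha,a_n)=g(\alpha,b_n)$ whenever $\alpha$ is in $M$ or is a chosen point below $a_n$;
* $g(d_n,b_n)=g(a_{n-1},b_{n-1})$ for $n\ge1$.

Define $\mu$ on these points by the first row of the following table, where $n\ge1$. Telescoping gives $\sum\mu_\alpha=0$ and the other two rows.

| | $a_0$ | $b_0$ | $a_n$ | $d_n$ | $b_n$ |
|---|---|---|---|---|---|
| $\mu$ | $-1$ | $1-B_0$ | $B_{n-1}-A_n$ | $A_n$ | $-B_n$ |
| $T$ | $1$ | $B_0$ | $A_n$ | $0$ | $B_n$ |
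| $\nu$ | $-1$ | $1$ | $B_n^2$ | $0$ | $-B_n^2$ |

For $\alpha<a_n$, the terms $(\alpha,a_n)$ and $(\alpha,b_n)$ of $G(\mu)$ cancel. What remains is
$$G(\mu)=\sum_{n\ge0}E_n\,g(a_n,b_n)-\sum_{n\ge1}E_{n-1}\,g(d_n,b_n)=0 .$$
The same cancellation and $\sum\mu_\alpha=0$ give $G(\mu'+z\mu)=G(\mu')$ for all $\mu'\in\ell_1(M)$ and $z\in\mathbb C$.

Perform this construction seven times, each time taking $M$ to be the union of the earlier supports. Then $G$ vanishes on the span of the resulting vectors $\mu^1,\dots,\mu^7$. Some nontrivial combination $\mu=\sum z_j\mu^j$ annihilates the six polynomials (2.1). So $x(\mu)$ is a common zero of $\mathcal P$.

It remains to check that $x(\mu)\neq 0$. Take $j$ with $z_j\ne0$, and let $d$ be the point $d_1$ of $\mu^j$. The number $f_d(x_\beta)$ is the same for all $\beta>d$ in $H$, and $\sum_{\beta>d}\mu_\beta=0$. Hence $f_d(x(\mu))=z_jA_1\ne0$. ∎

The rest of the proof is the diagonalization of [AT].

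**Lemma 2.3.** *Let $d\ge2$ and let $\tau$ be infinite. Suppose that any $\tau$ homogeneous polynomials of degree less than $d$ on $X$ have a common nonzero zero. Given at most $\tau$ homogeneous polynomials $P$ of degree at most $d$, there are $y_\alpha\in X$ and $f_\alpha\in X^*$, for $\alpha<\tau^+$, such that $f_\alpha(y_\alpha)=1$, $f_\alpha(y_\beta)=0$ for $\beta>\alpha$, and*
$$P\Big(\sum z_\alpha y_\alpha\Big)=\sum z_\alpha^{\deg P}P(y_\alpha)$$
*for each given $P$ and all finite sums.*

*Proof.* Let $\check P$ denote the symmetric multilinear form of $P$. Choose $y_\beta\neq0$ annihilating all earlier $f_\alpha$ and all the polynomials $y\mapsto\check P(y_{\alpha_1},\dots,y_{\alpha_k},y,\dots,y)$ with $\alpha_i<\beta$ and $0<k<\deg P$. Then choose $f_\beta$. ∎

*Proof of Theorem A.* We claim that if $d\ge3$, $\theta$ is infinite and $\operatorname{dens}X>\beth_{d-1}(\theta)$, then any $\theta$ homogeneous polynomials of degree at most $d$ have a common nonzero zero.

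The case $d=3$ is Proposition 2.2. To pass from $d$ to $d+1$, apply Lemma 2.3 with $\tau=2^\theta$. Among the $y_\alpha$ there are $d+2$ vectors on which each given polynomial is constant. Their combination with the $(d+2)$-th roots of unity as coefficients is a common nonzero zero. This proves the claim.

Now use the claim with $d=m-1$ and $\theta=\aleph_0$, and apply Lemma 2.3 to the homogeneous parts of the given polynomial. Split $(y_\alpha)_{\alpha<\omega_1}$ into successive blocks of $m+1$ vectors. In the span of the $\xi$-th block choose a common zero $v_\xi\neq0$ of the homogeneous parts. The $v_\xi$ span a zero subspace. The functionals $f_\alpha$ show that the closed spans of $\{v_\eta:\eta\ge\xi\}$ form a strictly decreasing $\omega_1$-chain. This is impossible in a separable space. ∎

## 3. Polynomials indexed by the Cantor set

This section is in ZFC and provides the analytic part of Theorem B. Finitely supported vectors carry the $\ell_1$-norm.

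### A perturbation lemma

Call a $d$-linear form $B$ on $c_{00}$, with $d\geq1$, *null* if its coefficients $B(e_{j_1},\dots,e_{j_d})$ are bounded and tend to $0$ as $\min j_a\to\infty$. A *near-subsequence* is a sequence $x_i=e_{n_i}+w_i$ with $n_i$ increasing, $\operatorname{supp}w_i\subset(n_{i-1},n_i)$ and $\|w_i\|\to0$.

The pullback of a null form under $e_i\mapsto x_i$ is null. A near-subsequence of a near-subsequence is again one.

**Lemma 3.1.** *Given finitely many null forms $B$, there is a near-subsequence on whose span all the polynomials $B(x,\dots,x)$ vanish.*

*Proof.* We induct on the largest degree $d$, in the spirit of [PZ]. By the preceding remarks it suffices to treat one symmetric form $B$ of degree $d$.

By Ramsey's theorem and diagonalization, pass to a subsequence with the following property. For $0<a<d$, all $j_1,\dots,j_a$, and each order pattern $\tau$ of $(d-a)$-tuples with repetitions allowed, the limit
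$$B_\tau(e_{j_1},\dots,e_{j_a})=\lim B(e_{j_1},\dots,e_{j_a},e_{l_1},\dots,e_{l_{d-a}})$$
exists as $\min l_b\to\infty$ along tuples of pattern $\tau$.

The forms $B_\tau$ are symmetric, null, and of degree less than $d$. By induction they vanish on the span of a near-subsequence. Replace $B$ by its pullback to this near-subsequence. Now $B(u_1,\dots,u_a,\cdot,\dots,\cdot)$ is null for all fixed $u_1,\dots,u_a\in c_{00}$ and $0<a<d$.

Using the induction hypothesis at each step, choose a near-subsequence $(x_i)$ term by term so that
$$B(x_{i_1},\dots,x_{i_a},x_i,\dots,x_i)=0\qquad(i_1,\dots,i_a<i,\ 0<a<d).$$
On its span the polynomial is $\sum b_iz_i^d$, where $b_i\to0$. If infinitely many $b_i$ vanish, pass to a subsequence. Otherwise use vectors $x_{i'}+(-b_{i'}/b_i)^{1/d}x_i$ for successive pairs $i<i'$ with $b_i\neq0$ and $b_{i'}/b_i\to0$. ∎

### Uniform continuity on types

Let $K\subset2^\omega$ be the set of finite subsets of $\omega$. A *splitting level* of a tuple $(k_1,\dots,k_d)$ from $2^\omega$ is the first place where some two of its entries differ. The *type* of the tuple is the list of columns $(k_1(j),\dots,k_d(j))$ at its splitting levels $j$, in increasing order. There are finitely many types of $d$-tuples. The type of a tuple determines the types of its rearranged subtuples.

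Let $\mathcal E$ consist of the maps $e:2^\omega\to2^\omega$ for which there are levels $l_0<l_1<\cdots$ such that $e(z)(l_i)=z(i)$ and $e(z)|l_i$ depends only on $z|i$. These maps parametrize the infinite strong subtrees of the binary tree. Let $\mathcal E_n$ consist of those with $l_i=i$ for $i<n$. We use the following theorem of Milliken [M]; see also [T, Chapter 6].

> For every finite Borel colouring of $\mathcal E_n$ there is $e\in\mathcal E_n$ such that $e\circ\mathcal E_n$ is monochromatic.

**Lemma 3.2.** *Given finitely many bounded Borel functions $F$ on finite powers of $2^\omega$, there is $e\in\mathcal E$ such that each $F(e(k_1),\dots,e(k_d))$ is uniformly continuous on the tuples from $K$ of any fixed type.*

*Proof.* Use Milliken's theorem to choose successively $e_n\in\mathcal E_n$ with the following property. For each $F$, of arity $d$, and each $d$-tuple $t$ of subsets of $n+d$, the set
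$$\{F(e_0\cdots e_nh(t)):h\in\mathcal E_n\}$$
has diameter at most $2^{-n}$. The compositions $e_0\cdots e_n$ converge to some $e\in\mathcal E$, and $e\in e_0\cdots e_n\mathcal E_n$ for every $n$.

Let $s$ be a tuple from $K$. Obtain $t$ from $s$ by deleting all columns at non-splitting levels $\ge n$ and padding with zeros. Then $s=h(t)$ for some $h\in\mathcal E_n$. To define $h$, take as its levels those below $n$, the splitting levels $\ge n$, and all sufficiently large integers. At any other level, follow an entry of $s$ that extends the sequence built so far, and write $0$ if there is none. This is unambiguous because the level is not splitting.

Two tuples of the same type that agree below $n$ give the same $t$. So their values under $F\circ e$ differ by at most $2^{-n}$. ∎

### A zero family without isolated members

For a sequence $s$ and a set $a$ of positions, let $s^a$ be the corresponding subsequence. A *system of degree $m$* assigns to each finite injective sequence $s$ from $2^\omega$ a polynomial $P^s$ of degree at most $m$ on $\mathbb C^{|s|}$, subject to two requirements:

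* its coefficients are Borel functions of $s$, of modulus at most $1$;
* the restriction of $P^s$ to the coordinates in $a$ is $P^{s^a}$.

No symmetry under reordering $s$ is assumed.

**Proposition 3.3.** *For every system there are finite injective sequences $s_i$ with pairwise disjoint ranges and nonzero vectors $c_i\in\mathbb C^{|s_i|}\subset\ell_1$, for $i<\omega$, such that:*

(a) *for distinct $i_1,\dots,i_k$, in any order, and all scalars $z_l$,*
$$P^{s_{i_1}{}^\frown\cdots{}^\frown s_{i_k}}(z_1c_{i_1}{}^\frown\cdots{}^\frown z_kc_{i_k})=0;$$

(b) *for every $i$ and $\varepsilon>0$ there are infinitely many $i'$ such that $\|c_{i'}-c_i\|<\varepsilon$, $|s_{i'}|\ge|s_i|$, and the first $|s_i|$ terms of $s_{i'}$ are within $\varepsilon$ of the corresponding terms of $s_i$.*

*Proof.* Apply Lemma 3.2 to the coefficient functions for sequences of length at most $m$, extended by zero to non-injective tuples. Since $e$ is a continuous injection, we may replace $P^s$ by $P^{e(s)}$.

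Order $K$ by declaring $k\prec l$ when $\max(k\triangle l)\in k$. The *full type* of a tuple from $K$ is its type together with its $\prec$-order pattern.

For $1\le d\le m$ and $o:\{1,\dots,d\}\to\{1,\dots,d\}$, define a $d$-linear form $A_o$ on $c_{00}(K)$ by its values on basis vectors $e_{k_1},\dots,e_{k_d}$. The value is $0$ if $k_a=k_b$ for some $a,b$ with $o(a)\ne o(b)$. Otherwise list the distinct $k_a$ as a sequence $s$, ordered first by $o(a)$ and then by $\prec$. Evaluate the symmetric $d$-linear form of the degree-$d$ part of $P^s$ at the corresponding basis vectors. The coefficients of $A_o$ are bounded, and uniformly continuous on each full type.

For $I\in K$ let $S_I$ be the linear map with $S_Ie_k=e_{k\cup I}$. For a full type $\tau$ define
$$A_o^\tau(y_1,\dots,y_d)=\lim_{N\to\infty}A_o(S_{I_1}y_1,\dots,S_{I_d}y_d),$$
where $(I_a)$ ranges over tuples of full type $\tau$ with all $I_a\subset[N,\infty)$. The limit exists: if all $k_a\subset N$, the tuples $(k_a\cup I_a)_a$ agree below $N$ and have a common full type.

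Call a finite set $Y\subset c_{00}(K)$ *stable* if all the finitely many forms $A_o^\tau$ vanish on tuples from $Y$. Equivalently,
$$\delta_N(Y):=\sup\{|A_o(S_{I_1}y_1,\dots,S_{I_d}y_d)|:\ d,\ o,\ y_a\in Y,\ I_a\subset[N,\infty)\}\longrightarrow0 .$$
Taking all $I_a$ empty shows that the forms $A_o$ then vanish on $Y$. Stability of a singleton amounts to finitely many homogeneous equations, so some $\{y_0\}$ with $y_0\ne0$ is stable.

Let $Y$ be stable and $y\in Y$. Choose $N_0$ such that every point in the support of a member of $Y$ is a subset of $N_0$. Put $x_j=S_{\{j\}}y$ for $j\ge N_0$.

In a form $A_o^\tau$, fill a proper subset of the slots with members of $Y$, and pull back the other slots under $e_j\mapsto x_j$. The coefficients whose indices are all at least $N$ are bounded by $\delta_N(Y)$. So these finitely many forms are null. Lemma 3.1 gives
$$y'=x_j+\sum_{N_0\le l<j}w_lx_l,$$
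with $j$ arbitrarily large and $\|w\|$ arbitrarily small, such that $Y\cup\{y'\}$ is stable.

The support of $y'$ is disjoint from the supports of the members of $Y$. In the order $\prec$, it begins with the points $k\cup\{j\}$ for $k\in\operatorname{supp}y$. These occur in the same order and with the same coefficients as in $y$. The remaining coefficients have norm $\|w\|\|y\|$.

Iterate to obtain $y_0,y_1,\dots$, treating each $y_i$ as $y$ infinitely often, with $j\to\infty$ and $\|w\|\to0$. Let $s_i$ list the support of $y_i$ in the order $\prec$, and let $c_i$ list its coefficients. Then (b) holds. The multilinear expansion of the expression in (a) consists of multiples of values of the forms $A_o$ on the $y_i$, so (a) holds. ∎

## 4. Proof of Theorem B

The framework of closed sets of coordinates, indiscernible systems and coherent families of conditions is adapted from Shelah's work on partition relations for the continuum [S1]. We prove the facts that we need.

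Work in $V=L$ with $\lambda$ weakly compact, and let $S=\{\delta<\lambda:\operatorname{cf}\delta=\omega_1\}$. By Jensen's theorem there is a $\diamondsuit(S)$-sequence $(D_\delta)$: for every $Z\subset V_\lambda$, the set of $\delta\in S$ with $D_\delta=Z\cap V_\delta$ is stationary.

### 4.1. The iteration

We construct a finite support iteration $(\mathbb P_\delta)_{\delta\le\lambda}$ of ccc forcings of size at most $\aleph_1$. Represent each iterand, with repetitions if necessary, as a preorder $\le_\gamma$ on $\omega_1$. Conditions in $\mathbb P_\delta$ are finite partial functions from $\delta$ to $\omega_1$. We put $p\le q$ if $\operatorname{dom}p\supset\operatorname{dom}q$ and $p|\gamma\Vdash p(\gamma)\le_\gamma q(\gamma)$ for every $\gamma\in\operatorname{dom}q$. The definition gives:

**(F1)** $p\le q$ provided that, for each $\gamma\in\operatorname{dom}q$, either $p(\gamma)=q(\gamma)$ or $\gamma$ belongs to a set $B$ with $p|B\le q|B$.

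Fix countable antichains $E(\gamma,\xi,\eta)\subset\mathbb P_\gamma$ such that $\xi\le_\gamma\eta$ holds exactly when the generic filter meets $E(\gamma,\xi,\eta)$. Let $\mathbb P_B$ be the set of conditions with domain contained in $B$. Call $B$ *closed* if $E(\gamma,\xi,\eta)\subset\mathbb P_B$ for all $\gamma\in B$ and all $\xi,\eta$. Ordinals are closed, and so are unions of closed sets. Every set of size at most $\aleph_1$ is contained in a closed set of size $\aleph_1$.

**(F2)** If $B$ is closed, then $p\le q$ implies $p|B\le q|B$, and $\mathbb P_B$ is a complete subforcing. An increasing bijection between closed sets that preserves the antichains $E$ induces an isomorphism of the corresponding forcings.

To prove this, suppose inductively that restriction to $B$ is monotone on $\mathbb P_\gamma$. If $p\in\mathbb P_\gamma$ and $t\le p|B$ lies in $\mathbb P_{B\cap\gamma}$, then $t\cup p|(\gamma\setminus B)$ extends $t$ and $p$, by (F1). It follows that a subset of $\mathbb P_{B\cap\gamma}$ is predense below $p$ in $\mathbb P_\gamma$ if and only if it is predense below $p|B$ in $\mathbb P_{B\cap\gamma}$. So, for $\gamma\in B$, whether $p$ forces $\xi\le_\gamma\eta$ is computed from $p|B$ inside $\mathbb P_{B\cap\gamma}$. This continues the induction and gives all the assertions.

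### 4.2. Tasks and frames

A *task on $\delta\le\lambda$* consists of an integer $m\geq 1$, a condition $p^0\in\mathbb P_\delta$, and nice $\mathbb P_\delta$-names $\dot f_u$ for $u\subset\delta$ with $1\le|u|\le m$. The name $\dot f_u$ lists coefficients, of modulus at most $1$, for the monomials of degree at most $m$ involving exactly the variables in $u$. Thus every finite $u\subset\delta$, enumerated increasingly, has a name $\dot P_u$ for a polynomial on $\mathbb C^{|u|}$.

A *frame* for the task consists of a set $W\subset\delta$ of order type $\omega_1$ and closed sets $B_u\subset\delta$, for finite $u\subset W$, with the following properties.

**(W1)** $B_u\cap B_v=B_{u\cap v}$, $p^0\in\mathbb P_{B_\emptyset}$, and $\dot P_u$ is a $\mathbb P_{B_u}$-name.

For $\gamma\in B:=\bigcup_uB_u$, the least $u$ with $\gamma\in B_u$ is called the *support* of $\gamma$.

**(W2)** If $|u|=|v|$, there is an increasing bijection $\pi_{uv}:B_u\to B_v$. It induces an isomorphism of forcings that sends $\dot P_u$ to $\dot P_v$. It maps $B_{u'}$ onto $B_{v'}$ whenever $u'\subset u$ and $v'\subset v$ occupy the same positions.

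**(W3)** For each $\beta<\delta$, the union of the supports of the elements of $B\cap\beta$ is countable.

**Lemma 4.1.** *For every task on $\lambda$ there is a club $C^*\subset\lambda$ such that, for $\delta\in C^*\cap S$, its restriction to $\delta$ is a task on $\delta$ that has a frame.*

*Proof.* For $w\in[\lambda]^m$ choose a closed set $C_w$ of size $\aleph_1$ containing $\operatorname{dom}p^0$ and all coordinates used by the names $\dot f_u$ with $u\subset w$.

Colour $z\in[\lambda]^{2m}$ by the isomorphism type of the ordered set $\bigcup_{w\in[z]^m}C_w$, equipped with the subsets $C_w$, the antichains $E$ and the names $\dot f_u$. Here subsets of $z$ are labelled by their positions. There are at most $2^{\aleph_1}$ colours, so there is a homogeneous set $H$ of size $\lambda$.

For $w\in[H]^m$ let $g_i(w)$ be the $i$-th element of $C_w$. The order relation between $g_i(w)$ and $g_j(w')$ depends only on $i$, $j$ and the order pattern of $(w,w')$. Call a position *essential for $i$* if changing only that entry of $w$ changes $g_i(w)$. By homogeneity this does not depend on the tuples used. Let $w[i]$ be the set of entries of $w$ in essential positions.

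First, $g_i(w)$ depends only on $w[i]$. Indeed, two increasing tuples with the same essential entries can both be moved to their coordinatewise maximum by changing one inessential entry at a time, starting from the top.

Second, $g_i(w)=g_j(w')$ implies $w[i]=w'[j]$. Suppose that $\alpha\in w[i]\setminus w'[j]$. By homogeneity we may assume that the points of $w\cup w'$ are far apart in $H$. If $\alpha\in w'$, move this inessential entry of $w'$ slightly, so that $\alpha\notin w'$. Now move $\alpha$ in $w$ without changing the pattern of $(w,w')$. The equality persists, which contradicts essentiality.

So we can define $\operatorname{supp}g_i(w)=w[i]$. Let $H'$ consist of the elements of $H$ whose index in $H$ is a nonzero limit ordinal. For finite $u\subset H'$ put
$$B_u=\Big\{\gamma\in\bigcup_{w\in[H]^m}C_w:\operatorname{supp}\gamma\subset u\Big\}.$$

Let $\gamma=g_i(w)\in B_u$. A coordinate used in an antichain $E(\gamma,\xi,\eta)$ belongs to every $C_{w'}$ with $w'[i]=w[i]$. Its support is contained in the intersection of these sets $w'$. That intersection is $w[i]$, because of the infinite gaps between elements of $H'$. Hence $B_u$ is closed. In the same way, the coordinates of $p^0$ have empty support, and those of $\dot f_u$ have support contained in $u$. This proves (W1).

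Let $u^+$ consist of $u$, the first $m$ elements of $H$, and the next $m$ elements of $H$ after each point of $u$. Every element of $B_u$ has the form $g_i(w)$ with $w\subset u^+$. Let $h:u^+\to v^+$ be the increasing bijection. By homogeneity, $g_i(w)\mapsto g_i(hw)$ is well defined and increasing, and it preserves the antichains and names. It transports supports by $h$. This proves (W2).

Let $C^*$ be a club of ordinals $\delta$ such that $H'\cap\delta$ is cofinal in $\delta$, $C_w\subset\delta$ for $w\subset\delta$, and for each $\beta<\delta$ the union of the supports of coordinates below $\beta$ is bounded below $\delta$. For $\delta\in C^*\cap S$, take $W\subset H'\cap\delta$ cofinal of order type $\omega_1$. Then (W3) holds too. ∎

### 4.3. A generic system on the Cantor set

Fix a task on $\delta<\lambda$ and a frame for it. Using (W2), identify all the forcings $\mathbb P_{B_u}$ with $|u|=n$ with one forcing $\mathbb F_n$. For $p\in\mathbb F_n$ and a set $a$ of positions, let $p^a\in\mathbb F_{|a|}$ be the restriction of $p$ to the corresponding closed subset. Let $\mathbb R$ be a collapse that makes all the ground-model power sets of the $\mathbb F_n$ countable.

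**Lemma 4.2.** *In $V^{\mathbb R}$ there are $V$-generic filters $G_s\subset\mathbb F_{|s|}$ containing $p^0$, indexed by the finite injective sequences $s$ from $2^\omega$, such that:*

1. *the filter induced by $G_s$ on the positions in $a$ is $G_{s^a}$;*
2. *for each $p\in\mathbb F_n$, the set of $s$ of length $n$ with $p\in G_s$ is open.*

*Proof.* Let $I$ be finite. Call a family $p_s\in\mathbb F_{|s|}$, indexed by the injective sequences from $I$, *coherent* if $p_{s^a}=(p_s)^a$ for all $s$ and $a$. By (W1) and (W2), such a family is specified by choosing freely, for each $s$, the *top part* of $p_s$: its restriction to the coordinates of full support. We use two operations on coherent families.

*Strengthening.* Given $q\le p_t$, replace the top parts at the subsequences of $t$ by the corresponding parts of $q$. The new family has $p'_t=q$. By (F1) and (F2), $p'_s\le p_s$ for every $s$.

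*Pulling back.* Given $h:I'\to I$, assign to $s$ the top part of $p_{h\circ s}$ if $h\circ s$ is injective, and the empty top part otherwise. Then $p'_s=p_{h\circ s}$ whenever $h\circ s$ is injective.

Start with $p_\emptyset=p^0$. Pull back along the restriction maps $2^{n+1}\to2^n$, and strengthen finitely often at each level. We obtain coherent families $(p^n_s)$ on $2^n$ in which each $p_s^n$ belongs to the first $n$ ground-model dense open subsets of $\mathbb F_{|s|}$. Let $G_s$ be generated by the conditions $p^n_{s|n}$ for large $n$, where $s|n$ truncates each entry of $s$. These filters have the required properties. ∎

Evaluating the names $\dot P_u$ by the filters $G_s$ gives a system $(P^s)$ with continuous coefficients. Apply Proposition 3.3 in $V^{\mathbb R}$, and fix $\mathbb R$-names for $(G_s)$ and $(s_i,c_i)$.

A *basic ball* is an open ball in $\ell_1$ with rational radius and finitely supported Gaussian-rational centre. A *pattern* is a finite sequence
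$$\sigma=((n_1,U_1),\dots,(n_k,U_k))$$
of pairs consisting of a positive integer and a basic ball. Let $p\in\mathbb F_{n_1+\dots+n_k}$. In $V^{\mathbb R}$, distinct indices $i_1,\dots,i_k$ *realize* $(p,\sigma)$ if
$$|s_{i_l}|=n_l,\qquad c_{i_l}\in U_l\quad(l\le k),\qquad p\in G_{s_{i_1}{}^\frown\cdots{}^\frown s_{i_k}} .$$

In $V$, call $p$ *possible for $\sigma$* if some condition of $\mathbb R$ forces that $(p,\sigma)$ is realized. Call $p$ *good for $\sigma$* if all its extensions in $\mathbb F_{n_1+\dots+n_k}$ are possible for $\sigma$.

**(G)** Every condition possible for $\sigma$ has an extension good for $\sigma$.

Otherwise the impossible conditions would form a ground-model set dense below $p$. The $V$-generic filter in a realization of $(p,\sigma)$ would contain one of them, and the same indices would realize it. This is a contradiction.

### 4.4. The iterand

Split $W$ into successive intervals $W_\xi$, for $\xi<\omega_1$, each of order type $\omega$. Consider finite partial functions $q$ on $\omega_1$ with $q(\xi)=(u_\xi,U_\xi)$, where $u_\xi\subset W_\xi$ is finite and nonempty and $U_\xi$ is a basic ball. Put $u(q)=\bigcup u_\xi$. Let $\sigma(q)$ list the pairs $(|u_\xi|,U_\xi)$ in increasing order of $\xi$.

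For a generic $G\subset\mathbb P_\delta$, let $\mathbb Q$ consist of the empty function and those $q$ for which $G\cap\mathbb P_{B_{u(q)}}$ contains a condition good for $\sigma(q)$. A stronger condition may enlarge the domain, end-extend the sets $u_\xi$, and shrink the balls.

**Lemma 4.3.** *In $V[G]$, let $q\in\mathbb Q$ have domain $\xi_1<\dots<\xi_k$, and let $\varepsilon>0$.*

1. *There is $q'\le q$ whose balls have diameter less than $\varepsilon$ and closures contained in the corresponding balls of $q$.*
2. *For Gaussian rationals $z_l$ there are $b_l\in U_{\xi_l}\cap\mathbb C^{|u_{\xi_l}|}$ with $|P_{u(q)}(z_1b_1{}^\frown\cdots{}^\frown z_kb_k)|<\varepsilon$.*

*Proof.* Let $p$ be good for $\sigma(q)$. Take any $p'\le p$ in $\mathbb P_{B_{u(q)}}$, and pass to an $\mathbb R$-extension in which $(p',\sigma(q))$ is realized.

Choose small basic balls around the vectors $c_{i_l}$. Then $p'$ is possible for a finer pattern as in (1). By (G), it has an extension good for that pattern.

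By Proposition 3.3(a), close Gaussian-rational approximations $b_l$ to the $c_{i_l}$ satisfy the inequality in (2) for the polynomial evaluated by the realizing filter. That filter is $V$-generic, so some extension of $p'$ forces the inequality.

Both conclusions are therefore forced densely below $p$. ∎

**Lemma 4.4.** *$\mathbb P_\delta$ forces that $\mathbb Q$ is ccc.*

*Proof.* Suppose a condition forces that some $\omega_1$-sequence in $\mathbb Q$ has pairwise incompatible terms. For $\nu<\omega_1$, choose $p_\nu$ below it that decides the $\nu$-th term as a nonempty $q_\nu$. Put $u^\nu=u(q_\nu)$. We may assume that $p_\nu|B_{u^\nu}$ is good for $\sigma(q_\nu)$.

Let $v^\nu$ be the union of $u^\nu$ and the supports of the elements of $B\cap\operatorname{dom}p_\nu$. Let $d_\nu=\{\xi:v^\nu\cap W_\xi\ne\emptyset\}$. After thinning out and reindexing, we may assume the following.

* The sets $\operatorname{dom}p_\nu$ form a $\Delta$-system whose root is contained in some $\beta<\delta$.
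* The sets $d_\nu$ form a $\Delta$-system with root $d$, and $d<d_\nu\setminus d<d_\mu\setminus d$ for $\nu<\mu$.
* The restriction $q_\nu|d=q^*$ and the pattern $\sigma(q_\nu)=\sigma$ do not depend on $\nu$.
* No $W_\xi$ with $\xi\in d_\nu\setminus d$ meets the support of an element of $B\cap\beta$. This uses (W3).

Put $u^*=u(q^*)$ and $D=\beta\cup B_{u^*}$. Then $D$ is closed and $D\cap B_{u^\nu}=B_{u^*}$. The map $\pi_{u^\nu u^0}$ fixes $B_{u^*}$ pointwise, so
$$\hat p_\nu=p_\nu|D\ \cup\ \pi_{u^\nu u^0}(p_\nu|B_{u^\nu})$$
is a condition. Since $\mathbb P_\delta$ is ccc, some $\hat p_\nu$ and $\hat p_\mu$ with $\nu<\mu$ have a common extension $t$. The condition $t'=t|B_{u^0}$ extends the copies of both $p_\nu|B_{u^\nu}$ and $p_\mu|B_{u^\mu}$. In particular it is possible for $\sigma=((n_l,U_l))_{l\le k}$.

Pass to an $\mathbb R$-extension in which $i_1,\dots,i_k$ realize $(t',\sigma)$. The first $h=|\operatorname{dom}q^*|$ indices correspond to the root. By Proposition 3.3(b) and Lemma 4.2(2), choose distinct new indices $i'_l$, for $h<l\le k$, such that:

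* $c_{i'_l}\in U_l$;
* $t'$ remains in the filter when each $s_{i_l}$ with $l>h$ is replaced by the first $n_l$ terms of $s_{i'_l}$.

The filter associated with $i_1,\dots,i_k,i'_{h+1},\dots,i'_k$ contains both resulting copies of $t'$. By (G), these copies have a common extension $r$ that is good for
$$\sigma'=\sigma^\frown\big((|s_{i'_l}|,U_l)\big)_{h<l\le k}.$$
Both $r$ and $\sigma'$ belong to $V$.

Obtain $q'$ with pattern $\sigma'$ from $q_\nu\cup q_\mu$ by end-extending the sets $u_\xi$, for $\xi\in\operatorname{dom}q_\mu\setminus d$, with points outside $v^\mu$. Put $u'=u(q')$ and regard $r$ as a member of $\mathbb P_{B_{u'}}$. Then
$$D\cap B_{u'}=B_{u^*},\qquad r|B_{u^*}\le t|B_{u^*}.$$
For $\iota\in\{\nu,\mu\}$ we have $v^\iota\cap u'=u^\iota$, and
$$\operatorname{dom}p_\iota\cap B_{u'}\subset B_{u^\iota},\qquad r|B_{u^\iota}\le p_\iota|B_{u^\iota}.$$

Let $p$ equal $r$ on $B_{u'}$, equal $t$ on $D\setminus B_{u'}$, and equal $p_\nu\cup p_\mu$ elsewhere. This is a function, because $\operatorname{dom}p_\nu\cap\operatorname{dom}p_\mu\subset D$. By (F1) and (F2), $p|D\le t|D\le p_\iota|D$. Applying (F1) again gives $p\le p_\nu,p_\mu,r$. So $p$ forces that $q'\in\mathbb Q$ extends both $q_\nu$ and $q_\mu$, a contradiction. ∎

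### 4.5. The model

At a stage $\delta\in S$ where $D_\delta$ codes a task on $\delta$ that has a frame, choose a frame and force with the corresponding $\mathbb Q$. At every other stage add a Cohen real. Then $\mathbb P_\lambda$ is ccc of size $\lambda$ and forces $\mathfrak c=\lambda$.

Suppose $p^0$ forces that $X$ has density at least $\lambda$ and that $P$ is a polynomial of degree at most $m$ on $X$ with no nonseparable zero subspace. By Riesz's lemma, choose names for unit vectors $x_\alpha$, $\alpha<\lambda$, each at distance at least $1/2$ from the span of its predecessors. After rescaling $P$, the coefficients of $P(\sum z_\alpha x_\alpha)$ give a task on $\lambda$. By Lemma 4.1 and $\diamondsuit(S)$, its restriction was used at some stage $\delta$. We use the notation of that stage.

In $V^{\mathbb R}$ we have $c_0\ne0$ and $p^0\in G_{s_0}$. Let $j$ be the last nonzero coordinate of $c_0$, and take a small basic ball around $c_0$. By (G), we obtain in $V$ a pattern $((n,U))$, an index $j<n$, and $p^*\le p^0$ good for this pattern, such that
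$$|c(j)|>2\sum_{l>j}|c(l)|\qquad\text{for all }c\in U.\tag{4.1}$$

Let $q_\xi$ have domain $\{\xi\}$, with ball $U$ and with $u_\xi$ the first $n$ points of $W_\xi$. The corresponding copy of $p^*$ extends $p^0$ and forces $q_\xi\in\mathbb Q$. In a ccc forcing, for every $\omega_1$-sequence of conditions some generic filter contains the $\xi$-th term for uncountably many $\xi$. So there is a generic extension by $\mathbb P_\lambda$, below $p^0$, in which the generic filter on $\mathbb Q$ contains uncountably many $q_\xi$.

Fix such a $\xi$. By Lemma 4.3(1), the balls at $\xi$ in the generic filter shrink to a point $c^\xi\in U$. The sets $u_\xi$ combine into a finite or infinite increasing sequence $(\alpha(\xi,l))_l$ in $W_\xi$. By Lemma 4.3(2), $c^\xi$ is supported on the index set of this sequence. Put
$$y_\xi=\sum_lc^\xi(l)\,x_{\alpha(\xi,l)} .$$

Apply Lemma 4.3(2) to conditions in the generic filter whose balls have diameters tending to $0$, with $\varepsilon\to0$ and with scalar $0$ at the irrelevant indices. By continuity, $P$ vanishes on all finite Gaussian-rational combinations of the $y_\xi$, and hence on their closed span.

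By (4.1), $y_\xi$ has positive distance from the span of $\{x_\beta:\beta<\alpha(\xi,j)\}$. So it lies outside the closed span of the earlier $y_\eta$. The zero subspace is therefore nonseparable. This contradiction proves Theorem B. ∎

## 5. Proof of Theorem C

We work in $V[r]$, where $r\in\{-1,1\}^\omega$ is Cohen generic. Cardinals and the values of the $\beth_n$ are the same as in $V$. We use a polynomial version of the familiar device of composing a ground-model colouring with a Cohen real.

### 5.1. A criterion

Let $Z$ be a set of finitely supported vectors.

* $Z$ is *tight* if it is bounded and, for every $\varepsilon>0$, there is $n$ such that each member of $Z$ is within $\varepsilon$ of a vector with at most $n$ nonzero coordinates.
* $Z$ is *$\eta$-wide* if infinitely many coordinates $a$ satisfy $|x(a)|\ge\eta$ for some $x\in Z$. It is *uncountably $\eta$-wide* if uncountably many do.
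* $Z^{(0)}=Z$, and $Z^{(k+1)}$ consists of all $ax+bx'$ with $x,x'\in Z^{(k)}$ and with $a,b$ Gaussian rationals of modulus at most $1$.

If $Z$ is tight, so is each $Z^{(k)}$. The definition also gives:

**(T)** For tight $Z$ and $\eta>0$ there is $\eta'>0$ such that any member of $Z$ with $\ell_1$-mass at least $\eta$ on a set has a coordinate of modulus at least $\eta'$ in that set.

Call a vector *rational* if it is finitely supported with Gaussian-rational coordinates.

**Lemma 5.1.** *Let $R:\ell_1(\Gamma)\to\ell_1(\omega)$ be a homogeneous polynomial whose family of coefficients is in $V$ and which maps rational vectors to rational vectors. Suppose there is $k$ with the following property:*

$(\dagger)$ *For every tight $\mathcal Z$ and $\eta>0$ there is $\delta>0$ such that $R(Z^{(k)})$ is $\delta$-wide whenever $Z\subset\mathcal Z$ is an uncountably $\eta$-wide set of rational vectors.*

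*Then $P(x)=\langle r,R(x)\rangle$ has no nonseparable zero subspace.*

*Proof.* Suppose $Y$ is one. There are $\eta>0$, distinct coordinates $a_\xi$ and unit vectors $y_\xi\in Y$, for $\xi<\omega_1$, with $|y_\xi(a_\xi)|>2\eta$. Write $y_\xi=\sum_lc^\xi(l)e_{\alpha(\xi,l)}$ with $\alpha(\xi,\cdot)$ injective. Choose $c\in\ell_1$ such that every neighbourhood of $c$ contains $c^\xi$ for uncountably many $\xi$.

Let $\mathcal Z$ consist of all finite sums $\sum b(l)e_{\alpha_l}$ with distinct $\alpha_l$ and $|b(l)|\le|c(l)|$. This set is tight. Take a rational $\delta$ from $(\dagger)$.

Given $0<\varepsilon<\eta$, choose a rational vector $b$ with $|b|\le|c|$ and $\|b-c\|<\varepsilon/2$. For uncountably many $\xi$, the vector $x_\xi=\sum b(l)e_{\alpha(\xi,l)}$ is within $\varepsilon$ of $y_\xi$. Each pair $(a_\xi,x_\xi)$ belongs to $V$. Since Cohen forcing is countable, the set of these pairs has an uncountable subset in $V$. Its vectors form an uncountably $\eta$-wide set $Z\subset\mathcal Z$ with $Z\in V$.

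Thus $R(Z^{(k)})$ is a ground-model $\delta$-wide set of finitely supported vectors. Given a Cohen condition, choose a member $v$ of this set with a coordinate of modulus at least $\delta$ outside the domain of the condition. Fix the other signs on the support of $v$. One of the two remaining choices of sign gives $|\langle r,v\rangle|\ge\delta$. By genericity, $|P(x)|\ge\delta$ for some $x\in Z^{(k)}$.

But $x$ is within $2^k\varepsilon$ of a vector of $Y$ of norm at most $2^k$. Since $\delta$ does not depend on $\varepsilon$, this contradicts the uniform continuity of $P$ on bounded sets. ∎

### 5.2. The meet polynomial

Let $\Gamma\subset2^\theta$ for an ordinal $\theta$. Write $a\wedge b$ for the longest common initial segment of distinct $a,b\in\Gamma$, and let $\Sigma$ be the set of these meets. For $x\in\ell_1(\Gamma)$ put $x[\sigma]=\sum_{a\supset\sigma}x(a)$. Define a quadratic polynomial $M:\ell_1(\Gamma)\to\ell_1(\Sigma)$ by
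$$Mx=\sum_{\{a,b\}}x(a)x(b)\,e_{a\wedge b},\qquad\text{so that}\qquad Mx(\sigma)=x[\sigma0]\,x[\sigma1].$$
It maps tight sets to tight sets.

For finitely supported $x$ and an initial segment $\tau$ of $a\in\Gamma$,
$$|x(a)|^2\le|x[\tau]|^2+2\sum_{\tau\subseteq\sigma\subset a}|Mx(\sigma)|.\tag{5.1}$$
To see this, let $z_0=x[\tau],z_1,\dots,z_N=x(a)$ be the successive values of $x[\sigma]$ along $a$. The corresponding coordinates of $Mx$ are $z_{i+1}(z_i-z_{i+1})$. Now sum the inequalities $|z_{i+1}|^2-|z_i|^2\le2|z_{i+1}||z_{i+1}-z_i|$.

Let $\Sigma(a,b)$ be the set of meets that extend or equal $a\wedge b$ and lie on $a$ or on $b$. Then
$$|x(a)|,|x(b)|\ge\eta\quad\Longrightarrow\quad\sum_{\sigma\in\Sigma(a,b)}|Mx(\sigma)|\ge\eta^2/4.\tag{5.2}$$
Indeed, either both factors of $Mx(a\wedge b)$ have modulus at least $\eta/2$, or (5.1) applies at the successor of $a\wedge b$ with the smaller factor.

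**Lemma 5.2.** *Let $M_l:\ell_1(\Gamma_l)\to\ell_1(\Sigma_l)$, for $1\le l\le k$, be meet polynomials, with $\Sigma_l$ identified with a subset of $\Gamma_{l+1}$ for $l<k$. Put $R_k=M_k\circ\dots\circ M_1$. For every tight $\mathcal Z$ and $\eta>0$ there is $\delta>0$ such that $R_k(Z^{(k)})$ is $\delta$-wide whenever $Z\subset\mathcal Z$ is $\eta$-wide.*

*Proof.* We induct on $k$, with $R_0$ the identity. Suppose that $x_n\in Z^{(k)}$ and $|R_kx_n(a_n)|\ge\delta$ for distinct $a_n\in\Gamma_{k+1}$.

Colour triples of indices according to which pair has the longest meet. On an infinite homogeneous set this must be the last pair. So we may assume that $a_n\wedge a_{n'}=\tau_n$ for $n<n'$, with $\tau_n$ strictly increasing. The sets $\Sigma(a_{2n},a_{2n+1})$ are then pairwise disjoint.

Along the segment from $x_{2n}$ to $x_{2n+1}$, the coordinates $a_{2n}$ and $a_{2n+1}$ of $R_k$ are polynomials of degree at most $d=2^k$. Each has modulus at least $\delta$ at an endpoint. By Lagrange interpolation there is $c_d>0$ such that each has modulus less than $c_d\delta$ at no more than $d$ of $2d+1$ equally spaced points. So at some $x_n'\in Z^{(k+1)}$ both have modulus at least $c_d\delta$.

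Apply (5.2), and then (T) for the tight set $R_{k+1}(\mathcal Z^{(k+1)})$. The vector $R_{k+1}x_n'$ has a coordinate of modulus at least $\delta'$ in $\Sigma(a_{2n},a_{2n+1})$, where $\delta'>0$ is independent of $n$ and $Z$. ∎

Chernikov and Shelah [CS] proved the following in ZFC.

> For every infinite $\mu$ there are linear orders $I_0,\dots,I_6$ with $|I_0|\le\mu$ and $|I_6|\ge2^\mu$ such that $I_i$ has at least $|I_{i+1}|$ Dedekind cuts for each $i<6$.

Enumerate a linear order $I$ as $(d_\xi)$, and code each cut by the characteristic function of its lower part. If two cuts first differ at $\xi$, their meet is the restriction to $\xi$ of the code of $\{d:d<d_\xi\}$. So the cuts have at most $|I|$ meets.

Iterating the Chernikov–Shelah theorem in $V$ therefore gives, for each $\kappa<\beth_\omega$, a chain as in Lemma 5.2 with $|\Gamma_1|\ge\kappa$ and $\Sigma_k$ countable. Lemma 5.1 now proves part (1) of Theorem C.

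If $V$ satisfies GCH, take $\Gamma_l=(2^{\omega_{n-l}})^V$ for $1\le l\le n$. This gives degree $2^n$ on $\ell_1(\beth_n)$.

### 5.3. The cubic example

Let $V=L$, so that GCH holds and there is a Kurepa tree. Thus there is $\Gamma\subset2^{\omega_1}$ of size $\aleph_2=\beth_2$ such that each $T_\alpha=\{a|\alpha:a\in\Gamma\}$, for $\alpha<\omega_1$, is countable. Its set $\Sigma$ of meets has size at most $\aleph_1$. Write $|\sigma|$ for the length of $\sigma$.

In $V$, choose injections $h_\sigma:T_{|\sigma|}\to\omega$, for $\sigma\in\Sigma$, whose ranges have pairwise finite intersections. Define
$$L_\sigma e_a=e_{h_\sigma(a|\,|\sigma|)},\qquad R(x)=\sum_{\sigma\in\Sigma}Mx(\sigma)\,L_\sigma x .$$
Then $R:\ell_1(\Gamma)\to\ell_1(\omega)$ is a continuous cubic. We verify $(\dagger)$ with $k=2$.

Let $Z\subset\mathcal Z$ be as in $(\dagger)$. Choose $x_n\in Z$ and distinct $a_n$ with $|x_n(a_n)|\ge\eta$. Choose $\alpha<\omega_1$ such that restriction to $\alpha$ is injective on $\bigcup_n\operatorname{supp}x_n$.

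Rational vectors have only countably many projections $(x[\tau])_{\tau\in T_\alpha}$. So there are $x,x'\in Z$ with the same projection such that $y=x-x'$ has a coordinate of modulus at least $\eta$. We have $y[\tau]=0$ whenever $|\tau|\le\alpha$. By (5.1) and (T), there is $\sigma_0$ with $|\sigma_0|\ge\alpha$ and $|My(\sigma_0)|\ge\eta'$, where $\eta'>0$ depends only on $\mathcal Z$ and $\eta$.

The coefficient of $t$ in $R(y+tx_n)$ is
$$\sum_\sigma My(\sigma)L_\sigma x_n+\sum_\sigma\big(y[\sigma0]x_n[\sigma1]+y[\sigma1]x_n[\sigma0]\big)L_\sigma y .$$
A nonzero term of the second sum comes from a meet, of length at least $\alpha$, of a point of $\operatorname{supp}y$ with a point of $\bigcup_n\operatorname{supp}x_n$. There are only finitely many such meets. So the second sum is supported in a finite set independent of $n$.

The integers $j_n=h_{\sigma_0}(a_n|\,|\sigma_0|)$ are distinct. For large $n$ they avoid that finite set, and also the ranges of the other $h_\sigma$ with $My(\sigma)\ne0$. The $j_n$-coordinate of the displayed coefficient is then $My(\sigma_0)x_n(a_n)$, which has modulus at least $\eta\eta'$.

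Averaging over the fourth roots of unity gives $t\in\{\pm1,\pm i\}$ with $|R(y+tx_n)(j_n)|\ge\eta\eta'$. Hence $R(Z^{(2)})$ is $\eta\eta'$-wide. Lemma 5.1 completes the proof of Theorem C. ∎
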